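# Counting criteria for simple-minded systems beyond finite representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Liu, Ye and Zhang proved that, over a representation-finite self-injective algebra, a Nakayama-stable orthogonal system is simple-minded exactly when its cardinality is the number of simple modules. We extend this to all self-injective special biserial algebras and to all self-injective algebras of quasitilted type, tame or wild. The only new obstruction is an infinite orthogonal family of stable bricks of one dimension that is orthogonal to the system. We also prove a dichotomy for finite orthogonal systems over arbitrary tame self-injective algebras. It establishes, for all such algebras, Zhang's conjecture that finite weakly simple-minded systems are simple-minded.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $A$ be a basic, connected, non-simple, finite-dimensional self-injective $k$-algebra with $n$ simple modules. Write $\mathcal T$ for the stable category of finite-dimensional left $A$-modules, $[1]=\Omega^{-1}$ for its suspension, and $\nu$ for the Nakayama functor. The *dimension* of an object of $\mathcal T$ is that of its representative without projective summands. "Tame" includes "representation-finite".

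A *stable brick* is an object $X$ with $\mathcal T(X,X)=k$. An *orthogonal system* is a set $\mathcal S$ of stable bricks with no nonzero morphisms between distinct members. Let $\mathcal F(\mathcal S)$ be its extension closure, and put
$$\mathcal S^\perp=\{X:\mathcal T(\mathcal S,X)=0\},\quad {}^\perp\mathcal S=\{X:\mathcal T(X,\mathcal S)=0\},\quad \mathcal Z(\mathcal S)={}^\perp\mathcal S\cap\mathcal S^\perp .$$
An orthogonal system is a *simple-minded system* (sms) if $\mathcal F(\mathcal S)=\mathcal T$. It is *weakly simple-minded* if $\mathcal S^\perp=0$ [KL, Du]. Consider the conditions:

**(1)** $\mathcal S$ is an orthogonal system.

**(2)** $|\mathcal S|=n$.

**(3)** $\nu\mathcal S=\mathcal S$.

### Known results

For representation-finite $A$, Guo, Liu, Ye and Zhang proved that (1)–(3) characterize simple-minded systems, and that every $\nu$-stable orthogonal system extends to one [GLYZ, Theorems 1.1 and 1.2]. They observed that the characterization can fail in infinite type, and asked whether it always fails there [GLYZ, Remark 3.2].

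In infinite type, Zhang proved that an orthogonal system over a domestic Brauer graph algebra is an sms if and only if it contains a non-periodic module and $\Omega\mathcal S\subseteq\mathcal F(\mathcal S)$ [Zh, Theorem 1.2]. The necessity of (2) for special biserial algebras goes back to Pogorzały and Antipov–Zvonareva; see [AZ] and [CLZ, §2]. In negative cluster categories of acyclic quivers, simple-minded systems correspond to simple-minded collections in a fundamental domain [CPP].

A weakly simple-minded system is an sms if $A$ is representation-finite [KL, Theorem 5.6], and more generally if $\mathcal F(\mathcal S)$ is functorially finite [CP, Proposition 2.13]. Zhang found infinite weakly simple-minded systems that are not simple-minded. Zhang also conjectured that finite ones are always simple-minded, and proved this for domestic Brauer graph algebras. See the account in [CX, §4.1], a paper which settles the corresponding question for quadratic monomial algebras.

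### New results

We use one of the following additional conditions.

**(4)** $\mathcal Z(\mathcal S)$ contains no infinite orthogonal system whose members all have the same dimension.

**(4′)** $\mathcal F(\mathcal S)$ is functorially finite in $\mathcal T$.

Both are automatic in finite type. Condition (4) holds whenever $\mathcal S$ is maximal among orthogonal systems. For tame $A$, almost all indecomposables of each dimension are $\tau$-invariant [CB1], so (4) holds as soon as $\mathcal Z(\mathcal S)$ contains no $\tau$-invariant stable brick.

The algebra $A$ is *of quasitilted type* if $A\cong\widehat B/G$, where $\widehat B$ is the repetitive category of a connected quasitilted algebra $B$ and $G$ is an admissible infinite cyclic group of automorphisms [SY]. This class contains all standard self-injective algebras of polynomial growth [Sk]. It also contains the trivial extensions of all connected hereditary and canonical algebras, including the wild ones.

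**Theorem A.** *Suppose that $A$ is representation-finite, or special biserial, or of quasitilted type. Let $\mathcal S$ be a finite $\nu$-stable orthogonal system satisfying (4) or (4′). Then $|\mathcal S|\le n$, with equality if and only if $\mathcal S$ is an sms.*

*Consequently, a set of objects is an sms if and only if it satisfies (1), (2), (3) and (4). The same holds with (4′) in place of (4).*

This contains the main theorem of [GLYZ], and it applies to every Brauer graph algebra. The next result needs no structural assumption beyond tameness.

**Theorem B.** *Let $A$ be tame and let $\mathcal S$ be a finite orthogonal system. Then $\mathcal F(\mathcal S)$ is functorially finite, or $\mathcal Z(\mathcal S)$ contains an infinite orthogonal system of modules of one dimension.*

*In particular, a finite $\nu$-stable orthogonal system is an sms if and only if $\mathcal Z(\mathcal S)=0$.*

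The last assertion extends [GLYZ, Corollary 3.9] from finite to tame type.

**Corollary C.** *If $A$ is tame or of quasitilted type, every finite weakly simple-minded system is an sms.*

**Corollary D.** *Let $A=\widehat B/G$ with $B$ tilted of Euclidean type. Then $\mathcal S$ is an sms if and only if it satisfies (1)–(3) and contains a module that is not $\tau$-periodic.*

These algebras include the representation-infinite domestic Brauer graph algebras [BS]. For them, Corollary D replaces Zhang's generation condition by a count.

**Corollary E.** *Let $A$ be as in Theorem A. If $\mathcal T$ has no infinite orthogonal system of modules of one dimension, then (1)–(3) characterize simple-minded systems. For symmetric $A$ the converse holds.*

*The hypothesis holds for the representation-infinite algebra $k\langle x,y\rangle/(x^2,y^2,xy+yx)$. So the question in [GLYZ, Remark 3.2(c)] has a negative answer.*

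We do not prove Theorem A for all tame algebras, nor Zhang's conjecture for all wild algebras. For representation-finite algebras we quote [GLYZ], although Section 6 reproves their criterion in the standard case.

## 2. Preliminaries

We use Serre duality $D\mathcal T(X,Y)\cong\mathcal T(Y,\nu X[-1])$ and the formula $\tau=\nu[-2]$. In particular, $\mathcal S^\perp=0$ if and only if ${}^\perp\mathcal S=0$. As usual, $\mathcal U*\mathcal V$ consists of the middle terms of triangles $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$.

**Lemma 2.1** ([IY, Proposition 2.3] and [Du, Lemma 4.6], as stated in [GLYZ, Lemmas 3.3 and 2.5]). *Let $\mathcal S$ be an orthogonal system satisfying (4′). Then $\mathcal T=\mathcal F(\mathcal S)*\mathcal S^\perp$. If also $\nu\mathcal S=\mathcal S$, then*
$$\mathcal T=\mathcal F(\mathcal S)*\mathcal Z(\mathcal S)*\mathcal F(\mathcal S).$$

**Lemma 2.2** ([KL], [Ji, Theorem 6.2]). *An sms is finite and weakly simple-minded. A finite weakly simple-minded system is $\nu$-stable.*

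*Proof.* If $\mathcal S$ is an sms, the simple modules lie in $\mathcal F(\mathcal S')$ for some finite $\mathcal S'\subseteq\mathcal S$. Then $\mathcal S'^\perp=0$, so $\mathcal S'=\mathcal S$.

Now let $\mathcal S$ be finite and weakly simple-minded, and let $X\in\mathcal S$. Since $X[1]\notin{}^\perp\mathcal S$, duality gives a nonzero map $Y\to\nu X$ with $Y\in\mathcal S$. Let $C$ be its cone.

For $W\in\mathcal S$, the maps $\mathcal T(\nu X,\nu W)\to\mathcal T(Y,\nu W)$ and $\mathcal T(W,Y)\to\mathcal T(W,\nu X)$ are injective by orthogonality. Dualizing the second shows that $\mathcal T(\nu X[1],\nu W)\to\mathcal T(Y[1],\nu W)$ is surjective. Hence $\mathcal T(C,\nu W)=0$ for all $W\in\mathcal S$. So $C=0$ and $\nu X\cong Y$. ∎

## 3. An algebra describing $\mathcal F(\mathcal S)$

Fix a finite orthogonal system $\mathcal S=\{S_1,\dots,S_m\}$. The following construction is an explicit form of the noncommutative deformation algebra of Laudal [La]. We prove everything we need about it.

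Let $\rho_i:A\to\operatorname{End}_k(S_i)$ be the structure maps, and put $C_{ij}=\operatorname{Hom}_k(A,\operatorname{Hom}_k(S_i,S_j))$. Define
$$d:\operatorname{Hom}_k(S_i,S_j)\to C_{ij},\qquad (df)(a)=\rho_j(a)f-f\rho_i(a).$$
Choose a vector space complement $H_{ij}$ to the image of $d$. Let $Q$ be the quiver with vertices $1,\dots,m$ whose arrows $\alpha:i\to j$ index a basis $(c_\alpha)$ of $H_{ij}$.

For a representation $N=(N_i,N_\alpha)$ of $Q$, put
$$\Phi N=\bigoplus_i S_i\otimes N_i,\qquad \rho_N(a)=\sum_i\rho_i(a)\otimes 1_{N_i}+\sum_\alpha c_\alpha(a)\otimes N_\alpha .$$
The conditions $\rho_N(1)=1$ and $\rho_N(ab)=\rho_N(a)\rho_N(b)$ amount to finitely many relations, each a linear combination of paths of lengths one and two. Let $R$ be the quotient of $kQ$ by these relations, and let $J\subset R$ be the ideal generated by the arrows.

Thus $N$ is an $R$-module exactly when $\rho_N$ makes $\Phi N$ an $A$-module, and $\Phi$ is an exact functor from $R$-modules to $A$-modules. Let $\mathcal N$ be the category of finite-dimensional $R$-modules killed by a power of $J$. Its simple objects $k_1,\dots,k_m$ satisfy $\Phi k_i=S_i$.

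For finite-dimensional $R$-modules $N,N'$, write $E=\operatorname{Hom}_k(\Phi N,\Phi N')$ and define
$$\partial:E\to\operatorname{Hom}_k(A,E)=\bigoplus_{i,j}C_{ij}\otimes\operatorname{Hom}_k(N_i,N'_j),\qquad(\partial f)(a)=\rho_{N'}(a)f-f\rho_N(a).$$
Its kernel is $\operatorname{Hom}_A(\Phi N,\Phi N')$. Its image consists of the cocycles of split extensions.

**Lemma 3.1.** *For $N\in\mathcal N$, the map $\operatorname{Ext}^1_R(N,k_j)\to\operatorname{Ext}^1_A(\Phi N,S_j)$ is surjective. The essential image of $\Phi:\mathcal N\to\mathcal T$ is $\mathcal F(\mathcal S)$.*

*Proof.* An extension of $\Phi N$ by $S_j$ is given by a cocycle $c\in\bigoplus_i C_{ij}\otimes N_i^*$. For $f\in\operatorname{Hom}_k(S_i,S_j)$ and $\varphi\in N_i^*$ we have
$$\partial(f\otimes\varphi)=df\otimes\varphi-\sum_{\alpha\text{ ending at }i}fc_\alpha\otimes\varphi N_\alpha .$$
If $\varphi$ vanishes on $J^pN$, then $\varphi N_\alpha$ vanishes on $J^{p-1}N$. By induction on $p$, every cochain is therefore congruent modulo $\operatorname{im}\partial$ to an element of $\bigoplus_iH_{ij}\otimes N_i^*$.

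So we may assume $c=\sum_\alpha c_\alpha\otimes\varphi_\alpha$. The $\varphi_\alpha$ define an extension $N'$ of $N$ by $k_j$ as representations of $Q$, and $\Phi N'$ is the given extension. As this is an $A$-module, $N'$ is an $R$-module. The second assertion follows by induction on the length of a filtration. ∎

Since $A$ is Frobenius, there are elements $a_l,b_l\in A$ with the following property (Higman's criterion). For any $A$-modules $X,Y$, the image of $\operatorname{Tr}:f\mapsto\sum_l b_lfa_l$ on $\operatorname{Hom}_k(X,Y)$ consists exactly of the $A$-maps that factor through a projective.

For linear maps $\psi_i:N_i\to N'_i$, put $\iota\psi=\bigoplus_i 1_{S_i}\otimes\psi_i$. Then
$$\partial\iota\psi=\sum_{\alpha:i\to j}c_\alpha\otimes(N'_\alpha\psi_i-\psi_jN_\alpha).\tag{3.1}$$
Hence $\partial$ induces a complex
$$E\oplus\bigoplus_i\operatorname{Hom}_k(N_i,N'_i)\xrightarrow{(\operatorname{Tr},\,\iota)}E\xrightarrow{\ \bar\partial\ }\bigoplus_{i,j}(C_{ij}/H_{ij})\otimes\operatorname{Hom}_k(N_i,N'_j).\tag{3.2}$$
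Call the pair $(N,N')$ *good* if (3.2) is exact at $E$. Here $N$ and $N'$ need not belong to $\mathcal N$.

**Lemma 3.2.**

(a) *Goodness is a Zariski-open condition on pairs of $R$-modules of given dimension vectors. It is preserved by extensions in either variable.*

(b) *Every pair in $\mathcal N$ is good.*

(c) *If $(N,N')$ is good, then $\operatorname{Hom}_R(N,N')\to\mathcal T(\Phi N,\Phi N')$ is surjective and $\operatorname{Ext}^1_R(N,N')\to\operatorname{Ext}^1_A(\Phi N,\Phi N')$ is injective.*

*Proof.* (a) The maps in (3.2) depend polynomially on $(N,N')$, so exactness is an open condition. The complex is functorial and its terms are exact in each variable, so its middle homology is half exact.

(b) By (a), it suffices to treat $(k_i,k_j)$. Since $H_{ij}\cap\operatorname{im}d=0$, we have $\ker\bar\partial=\operatorname{Hom}_A(S_i,S_j)$. Exactness is then the orthogonality of $\mathcal S$.

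(c) Write an $A$-map as $f=\operatorname{Tr}g+\iota\psi$. Then $\partial\iota\psi=0$, so $\psi$ is $R$-linear by (3.1). This proves surjectivity.

Suppose that an extension of $R$-modules with off-diagonal blocks $\varphi_\alpha$ splits after applying $\Phi$. Then $\sum c_\alpha\otimes\varphi_\alpha=\partial f$ for some $f$. Hence $\bar\partial f=0$, and $f=\operatorname{Tr}g+\iota\psi$ for some $g,\psi$. By (3.1), $\varphi_\alpha=N'_\alpha\psi_i-\psi_jN_\alpha$, so the extension splits. ∎

**Lemma 3.3.** *Let $N\in\mathcal N$ be indecomposable.*

(a) *If $\Phi N=0$ in $\mathcal T$, then $N$ is projective and injective in $\mathcal N$.*

(b) *Otherwise $\Phi N$ is indecomposable in $\mathcal T$. If it is a summand of $\Phi N'$ in $\mathcal T$, with $N'\in\mathcal N$, then $N$ is a summand of $N'$.*

(c) *In case (b), $\Phi$ induces isomorphisms $\operatorname{Hom}_R(k_i,N)\cong\mathcal T(S_i,\Phi N)$ and $\operatorname{Hom}_R(N,k_i)\cong\mathcal T(\Phi N,S_i)$.*

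*Proof.* Part (a) follows from injectivity on $\operatorname{Ext}^1$.

For (b), the ring $\mathcal T(\Phi N,\Phi N)$ is a nonzero quotient of the local ring $\operatorname{End}_R(N)$. If $\Phi N$ is a summand of $\Phi N'$, fullness gives maps $N\to N'\to N$ whose composite is sent to the identity. This composite is not nilpotent, so it is invertible.

For (c), only injectivity remains. If a nonzero map $k_i\to N$ became zero in $\mathcal T$, then $\Phi(N/k_i)\cong\Phi N\oplus S_i[1]$. By (b), $N$ would be a summand of $N/k_i$, which is impossible. The other case is dual. ∎

In particular, $\mathcal F(\mathcal S)$ is closed under summands, and each of its indecomposable objects comes from a unique indecomposable of $\mathcal N$.

**Lemma 3.4.** *Condition (4′) holds if and only if $J^p=J^{p+1}$ for some $p$.*

*Proof.* If $J^p=J^{p+1}$, then $\mathcal N$ is the module category of the finite-dimensional algebra $R/J^p$. The exact functor $\Phi:\mathcal N\to A\text{-mod}$ therefore has both adjoints. The unit and counit give left and right approximations by objects $\Phi N$, and these remain approximations in $\mathcal T$.

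Conversely, let $\Phi N\to S_j[1]$ be a right $\mathcal F(\mathcal S)$-approximation. By Lemma 3.1, it comes from an extension $0\to k_j\to N'\to N\to0$. If $M\in\mathcal N$ has socle $k_j$, then Lemma 3.2 shows that $0\to k_j\to M\to M/k_j\to0$ is a pullback of this extension. The resulting map $M\to N'$ is injective.

So the modules in $\mathcal N$ with simple socle have length at most some $p$. Every module in $\mathcal N$ embeds in a direct sum of these. Hence $J^p$ kills $R/J^{p+1}$. ∎

## 4. Lattices and the tame dichotomy

A *lattice for $\mathcal S$* is an $R\otimes_kk[[t]]$-module $L$, free of finite rank over $k[[t]]$, such that $L/tL\in\mathcal N$ and $J^pL\ne0$ for all $p$.

**Proposition 4.1.** *If there is a lattice for $\mathcal S$, then both (4) and (4′) fail.*

*Proof.* If $J^p=J^{p+1}$, then $J^p$ kills each $L/t^aL\in\mathcal N$, and hence kills $L$. So (4′) fails by Lemma 3.4.

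Choose a finite extension $K$ of $k((t))$ over which all composition factors of $L\otimes K$ are absolutely simple. Its valuation ring $O$ is a discrete valuation ring with residue field $k$. Some composition factor is not killed by $J$. Intersecting a composition series with $L\otimes O$ gives an $O$-free subquotient $L'$ such that $L'\otimes_OK$ is this factor. Its reduction $N_0=L'\otimes_Ok$ is a subquotient of $L/tL$, so $N_0\in\mathcal N$.

A choice of bases turns $L'$ into a morphism from $\operatorname{Spec}O$ to the scheme of $R$-modules of the relevant dimension vector. Let $V$ be the closure of its image. This is an irreducible variety containing $N_0$.

Absolute simplicity and non-vanishing of the action of $J$ are open conditions, and they hold at the generic point of $V$. Together with Lemma 3.2 at $N_0$, this gives a dense open set $U\subseteq V$ such that, for $N\in U$:

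- $N$ is simple and $JN\ne0$;
- the pairs $(N,N)$, $(N,k_i)$ and $(k_i,N)$ are good for all $i$.

For such $N$, Lemma 3.2(c) gives $\Phi N\in\mathcal Z(\mathcal S)$ and $\dim\mathcal T(\Phi N,\Phi N)\le1$.

Fix $N\in U$. The pairs $(N,N_0)$ and $(N_0,N)$ are good, and there are no nonzero $R$-maps between $N$ and $N_0$. By openness, the same holds with $N_0$ replaced by any $N'$ in a dense open set $U_N\subseteq U$. Hence $\Phi N$ and $\Phi N'$ are orthogonal for $N'\in U_N$.

The set $U_N$ misses the orbit of $N$, so this orbit is not open in the module variety. Modules without self-extensions have open orbits (Voigt's lemma [Ga2]). Thus $\operatorname{Ext}^1_R(N,N)\ne0$. By Lemma 3.2(c), $\Phi N$ is not projective, so it is a stable brick.

Choose $N_1\in U$ and, successively, $N_{q+1}\in U_{N_1}\cap\dots\cap U_{N_q}$. The objects $\Phi N_q$ form an infinite orthogonal system in $\mathcal Z(\mathcal S)$ of bounded dimension. Infinitely many of them have the same dimension, so (4) fails. ∎

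For a related geometric result on extending semibricks in module categories, see [As].

**Proposition 4.2.** *If $A$ is tame and $J^p\ne J^{p+1}$ for all $p$, then there is a lattice for $\mathcal S$.*

*Proof.* **Step 1: $\dim e_j(J^p/J^{p+1})e_i\le2$ for $p\geq1$.**

Suppose that $x,y,z$ are independent elements of this space. Put $P=Re_i/J^{p+1}e_i$ and
$$N_u=P/k(x+\lambda y+\mu z),\qquad u=(\lambda,\mu)\in\mathbb A^2 .$$
These modules form an algebraic family in $\mathcal N$. They have simple top and are not projective in $\mathcal N$.

An isomorphism $N_u\cong N_{u'}$ lifts to an automorphism of $P$. This automorphism is right multiplication by an element of $k^\times e_i+e_iJe_i$, so it acts on $J^pP$ as a scalar. Hence $u=u'$. By Lemma 3.3, the modules $\Phi N_u$ are pairwise non-isomorphic, and each is the direct sum of an indecomposable and a projective.

By tameness, the $A$-modules of this form and of this dimension occur in finitely many algebraic families $(M_s)_{s\in C}$ with $\dim C\le1$. For each family, the set
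$$\{(u,s)\in\mathbb A^2\times C:\Phi N_u\cong M_s\}$$
is constructible and projects injectively to $C$. So it has dimension at most one. The projections of finitely many such sets cannot cover $\mathbb A^2$, a contradiction.

Thus $\dim J^p/J^{p+1}\le c:=2m^2$ for all $p$.

**Step 2: there is a cycle $v$, of some length $\ell\ge1$, with $v^a\notin J^{a\ell+1}$ for all $a$.**

We use the word argument familiar from Bergman's gap theorem. Order the paths of each length lexicographically. Call a path of length $p$ *normal* if its class in $J^p/J^{p+1}$ is not a linear combination of the classes of smaller paths of length $p$. Subpaths of normal paths are normal, and there are between $1$ and $c$ normal paths of each length.

By König's lemma, there is an infinite word in the arrows all of whose finite subwords are normal paths. An infinite word with boundedly many subwords of each length is eventually periodic [MH]. Take $v$ to be a period, and let $i$ be its base vertex.

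**Step 3: construction of the lattice.**

For $p\ge0$ define
$$I_p=\{x\in Re_i: xv^a\in J^{p+a\ell}\text{ for all large }a\}.$$
This is a descending filtration of $Re_i=I_0$ by left submodules, and
$$JI_p\subseteq I_{p+1},\qquad x\in I_p\iff xv\in I_{p+\ell},\qquad e_i\notin I_1 .$$
Moreover $\dim I_p/I_{p+1}\le c$. Indeed, after right multiplication by a large power $v^a$, any $c+1$ elements of $I_p$ become dependent in $J^{p+a\ell}/J^{p+a\ell+1}$.

Let $t$ act by right multiplication by $v$. Then $\bigoplus_pI_p/I_{p+1}$ is a torsion-free graded $k[t]$-module whose components have bounded dimension. Multiplication by $t$ is therefore bijective in large degrees, so this module is finitely generated and free.

Lifts of a homogeneous basis form a $k[[t]]$-basis of $L=\varprojlim Re_i/I_p$. If $p$ exceeds the degrees of these basis elements, then $J^pL\subseteq tL$. Finally, $v^ae_i\neq0$ in $L$ for all $a$. So $L$ is a lattice. ∎

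**Proof of Theorem B.** If (4′) fails, Lemma 3.4 and Proposition 4.2 give a lattice. Then (4) fails by Proposition 4.1.

If $\mathcal S$ is $\nu$-stable and $\mathcal Z(\mathcal S)=0$, then (4) holds, hence so does (4′), and Lemma 2.1 gives $\mathcal F(\mathcal S)=\mathcal T$. The converse is clear. ∎

## 5. Special biserial algebras

We first treat homogeneous tubes over an arbitrary $A$; compare [CLZ] for the case of an sms.

**Lemma 5.1.** *Let $X_1,X_2,\dots$ form a homogeneous tube, with Auslander–Reiten triangles $X_q\to X_{q+1}\oplus X_{q-1}\to X_q\to X_q[1]$, where $X_0=0$. Suppose that a finite orthogonal system $\mathcal S$ contains $X_r$. Then $r=1$, $\Omega X_1\notin\mathcal S$, and (4′) fails.*

*Proof.* Put $\delta_q=\sum_i\dim\mathcal T(S_i,X_q)$ and $\Delta_q=\delta_q-\delta_{q-1}$. The triangles give
$$\Delta_q-\Delta_{q+1}=\mathbf 1_{X_q\in\mathcal S}+\mathbf 1_{\Omega X_q\in\mathcal S}.$$
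Thus the $\Delta_q$ are non-increasing. They are non-negative because all $\delta_q\ge0$. Hence $\Delta_r\ge1$ and $1=\delta_r\ge r$. It follows that $r=1$, that $\Omega X_1\notin\mathcal S$, and that $\delta_q=1$ for all $q\ge1$.

All $X_q$ lie in $\mathcal F(\mathcal S)$. By Lemma 3.3, they come from modules in $\mathcal N$ with simple socle, and the lengths of these modules are unbounded. So $\mathcal N$ is not the module category of a finite-dimensional algebra. By Lemma 3.4, (4′) fails. ∎

For the rest of this section, let $A$ be special biserial and representation-infinite. Thus $A$ has a presentation in which at most two arrows start and at most two end at each vertex, and each arrow has nonzero product with at most one arrow on each side. We use the following standard facts [WW, BR].

- The algebra $A$ is tame.
- Its non-projective indecomposables are the string and band modules of the string algebra $A/\operatorname{soc}A$.
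- Band modules lie in homogeneous tubes.

No arrow lies in $\operatorname{soc}A$. Otherwise some indecomposable projective would have length two, and $A$ would be a Nakayama algebra [ARS, X.1]. So at each vertex $i$ of the quiver of $A$, the relation $\alpha\beta\ne0$ is a bijection between incoming arrows $\beta$ and outgoing arrows $\alpha$.

We attach to $i$ two *sides* $(\alpha_\varepsilon,\beta_\varepsilon)$, for $\varepsilon=\pm$, with $\alpha_\varepsilon\beta_\varepsilon=0$.

- If there are two incoming and two outgoing arrows, label them so that $\alpha_+\beta_+=0=\alpha_-\beta_-$.
- If there is one incoming arrow $\beta$ and one outgoing arrow $\alpha$, take the sides $(\alpha,\sigma)$ and $(\sigma',\beta)$, where $0\ne\sigma\in e_i\operatorname{soc}A$ and $0\ne\sigma'\in(\operatorname{soc}A)e_i$.

There are $2n$ sides in total. For an $A$-module $M$, set
$$\Theta_{i,\varepsilon}(M)=\{x\in e_iM:\alpha_\varepsilon x=0\}/\beta_\varepsilon M .$$

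**Lemma 5.2.** *Each $\Theta_{i,\varepsilon}$ induces a homological functor on $\mathcal T$.*

*Proof.* It is the homology of a complex of exact functors, so it is half exact. We must show that it vanishes on $A$.

In the one-arrow case, the kernels of $\alpha$ and $\sigma'$ on $e_iA$ are $e_i\operatorname{soc}A=\sigma A$ and $e_i\operatorname{rad}A=\beta A$, respectively.

In the two-arrow case, let $x\in e_iA$ satisfy $\alpha_+x=0$. Then $x$ lies in the radical, say $x=\beta_+y+\beta_-z$. Both outgoing arrows kill $\beta_-z$, so $\beta_-z\in e_i\operatorname{soc}A$. This is the simple socle of $e_iA$, and it is contained in $\beta_+A$. Hence $x\in\beta_+A$. The other side is symmetric. ∎

Let $X$ be a string module, and let $z$ be a standard basis vector at the vertex $i$. A letter of the string adjacent to $z$ *occupies* the side of $i$ that contains its arrow, as outgoing or incoming arrow according to its direction at $z$. By the definition of a string, two letters adjacent to $z$ occupy different sides.

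So there are exactly two unoccupied pairs $(z,\varepsilon)$. We call these the *ends* of $X$, and call $(i,\varepsilon)$ the *type* of the end. Since $\operatorname{soc}A$ kills $X$, the ends of type $(i,\varepsilon)$ give a basis of $\Theta_{i,\varepsilon}(X)$.

**Lemma 5.3.** *If string modules $X$ and $Y$ have ends of the same type, then $\mathcal T(X,Y)\ne0$ or $\mathcal T(Y,X)\ne0$. If the two ends of $X$ have the same type, then $X$ is not a stable brick.*

*Proof.* Read the two strings from the given ends $z$ and $z'$, and let $w$ be their longest common initial segment. After $w$, each string stops or continues on the one remaining side. That side has at most one outgoing and at most one incoming arrow.

After interchanging the two ends if necessary, the first string therefore stops or continues with an outgoing arrow, and the second stops or continues with an incoming arrow. The string module of $w$ is then a quotient of $X$ and a submodule of $Y$. This gives a map $f:X\to Y$ with $f(z)=z'$.

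Thus $\Theta_{i,\varepsilon}(f)\ne0$. If $X=Y$ and the ends are distinct, then $\Theta_{i,\varepsilon}(f)$ is not a scalar. Now apply Lemma 5.2. ∎

**Proposition 5.4.** *Let $\mathcal S$ be a finite $\nu$-stable orthogonal system satisfying (4′). Then $|\mathcal S|\le n$, with equality if and only if $\mathcal S$ is an sms.*

*Proof.* By Lemma 5.1, $\mathcal S$ consists of strings. By Lemma 5.3, their $2|\mathcal S|$ ends have distinct types. So $|\mathcal S|\le n$.

If $|\mathcal S|<n$, some $\Theta_{i,\varepsilon}$ vanishes on $\mathcal S$, and hence on $\mathcal F(\mathcal S)$. It does not vanish on the simple module at $i$, so $\mathcal S$ is not an sms.

Suppose $|\mathcal S|=n$. Every type occurs, so Lemma 5.3 shows that every $X\in\mathcal Z(\mathcal S)$ is a direct sum of band modules. In particular $X[2]\cong\nu X$. We have $\mathcal T(\mathcal S,X)=0$, and duality gives $\mathcal T(\mathcal S,X[-1])=0$. Using $\nu\mathcal S=\mathcal S$ and duality again, we obtain
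$$\mathcal T(\mathcal S,X[p])=0=\mathcal T(X,\mathcal S[p])\qquad\text{for all }p\in\mathbb Z.\tag{5.1}$$

Let $M$ be a simple $A$-module. Lemma 2.1 gives triangles
$$F_1\to M\to Y\to F_1[1],\qquad X\to Y\to F_2\to X[1]$$
with $F_1,F_2\in\mathcal F(\mathcal S)$ and $X\in\mathcal Z(\mathcal S)$. By (5.1), the second triangle splits and the inclusion $X\to Y$ lifts to $M$. So $X$ is a summand of the string module $M$, which forces $X=0$. Thus all simple modules lie in $\mathcal F(\mathcal S)$, and $\mathcal F(\mathcal S)=\mathcal T$. ∎

## 6. Algebras of quasitilted type

Let $A=\widehat B/G$ with $G=\langle g\rangle$, and let $r$ be the number of simple $B$-modules. We use the following facts.

- The stable category $\mathcal D$ of $\widehat B$ is triangle equivalent to $D^b(\mathcal H)$. Here $\mathcal H$ is the category of representations of an acyclic quiver, or of coherent sheaves on a weighted projective line, and $K_0(\mathcal D)\cong\mathbb Z^r$ [Ha1, Ha2]. The Nakayama functor is $\nu=\mathbb S[1]$, where $\mathbb S$ is the Serre functor.
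- The push-down $\pi:\mathcal D\to\mathcal T$ is a dense triangle functor commuting with $\nu$. The group $G$ acts freely on the indecomposables of $\mathcal D$, its orbits correspond to the indecomposables of $\mathcal T$, and $\mathcal T(\pi X,\pi Y)=\bigoplus_{h\in G}\mathcal D(X,hY)$. See [SY].
- An exceptional sequence in $\mathcal D$ has linearly independent classes in $K_0(\mathcal D)$ and generates an admissible subcategory. If it has length $r$, it generates $\mathcal D$ [CB2, Me].
- The extension closure of a finite set of orthogonal bricks in $\mathcal H$ is an exact abelian subcategory with these bricks as its simple objects [Ri]. It is hereditary, hence equivalent to the category of nilpotent representations of its Ext-quiver [Ga1].

The use of a fundamental domain and exceptional sequences below follows the approach of [BRT, CPP].

**Proposition 6.1.** *Let $\mathcal S$ be a finite $\nu$-stable orthogonal system with no lattice. Then $|\mathcal S|\le n$. If $|\mathcal S|<n$, then $\mathcal S^\perp\ne0$. If $|\mathcal S|=n$, then $\mathcal S$ is an sms.*

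*Proof.* Let $\mathcal X$ be the set of indecomposables of $\mathcal D$ lying over $\mathcal S$. It is an orthogonal system stable under $G$ and $\nu$. Let $r'$ be its number of $\nu$-orbits.

**Step 1: $r'/r=|\mathcal S|/n$.**

The objects of $\widehat B$ are arranged in layers of size $r$, indexed by $\mathbb Z$ so that $\nu$ raises the index by one. Objects joined by a nonzero morphism lie in equal or adjacent layers.

The automorphism $g$ commutes with $\nu$ on objects, so some power $g^a$, with $a\geq1$, preserves every $\nu$-orbit. Write $g^ax=\nu^{b(x)}x$. Applying large powers of $g^a$ to a nonzero morphism $x\to y$ shows that $b(x)=b(y)$. By connectedness, $b$ is constant. It is nonzero, and after replacing $g$ by $g^{-1}$ we may assume $b>0$.

Count the members of $\mathcal X$ whose support has its lowest layer in $[0,b)$. They represent the $\langle g^a\rangle$-orbits and also the $\langle\nu^b\rangle$-orbits. So $a|\mathcal S|=br'$. The same count for the simple $\widehat B$-modules gives $an=br$.

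**Step 2: semiorthogonality.**

An indecomposable in $\mathcal H[p]$ has *degree* $p$. The functor $\nu$ raises degrees by one or two. So the first member of non-negative degree in a $\nu$-orbit has degree $0$ or $1$. Call this member *normalized*.

Let $\mathcal X_0$ and $\mathcal X_1$ be the sets of normalized members of $\mathcal X$ of degrees $0$ and $1$. Define $\mathcal X_{j+2}=\nu\mathcal X_j$ for $j\in\mathbb Z$. These sets partition $\mathcal X$. The members of $\mathcal X_j$ have degree $\ge1$ if $j\ge1$, and degree $\le0$ if $j\le0$.

Let $\mathcal W_j$ be the extension closure of $\mathcal X_j$, and let $\mathcal E_j$ be the thick subcategory it generates. By heredity, each object of $\mathcal E_j$ is a direct sum of shifts of objects of $\mathcal W_j$. We claim that, for all $j$,
$$\mathcal D(\mathcal E_j,\mathcal E_{j+1})=0,\tag{6.1}$$
$$\mathcal D(\mathcal W_j,\mathcal W_{j-1}[p])=0\quad\text{for }p\le0.\tag{6.2}$$

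Let $X\in\mathcal X_0$ and $Y\in\mathcal X_1$. For degree reasons, $\mathcal D(X,Y[p])$ vanishes unless $p\in\{0,-1\}$. It vanishes for $p=0$ by orthogonality. For $p=-1$ it is dual to $\mathcal D(Y,\nu X)=0$. This proves (6.1) for $j=0$. The case $j=1$ follows by duality, since $\mathcal E_2=\mathbb S\mathcal E_0$. The other cases follow by applying $\nu$.

For (6.2) we may assume $j\in\{1,2\}$. Then the case $p=0$ is orthogonality, and the case $p<0$ follows from the degrees.

**Step 3: the Ext-quiver of each $\mathcal W_j$ is acyclic.**

Suppose that it has an oriented cycle through $\ell\ge1$ distinct vertices. Then $\mathcal W_j$ contains uniserial objects $W(i,a)$ of length $a$, for $i\in\mathbb Z/\ell$ and $a\ge1$, with
$$\operatorname{rad}W(i,a+1)\cong W(i+1,a),\qquad W(i,a+1)/\operatorname{soc}\cong W(i,a).$$
There are no nonzero maps between $\mathcal W_j$ and $\mathcal X\setminus\mathcal X_j$. So the covering formula gives
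$$\sum_{S\in\mathcal S}\dim\mathcal T(\pi W(i,a),S)=1=\sum_{S\in\mathcal S}\dim\mathcal T(S,\pi W(i,a)).$$
By Lemma 3.3, $\pi W(i,a)\cong\Phi N(i,a)$ for an indecomposable $N(i,a)\in\mathcal N$ with simple top and simple socle.

The nonzero map from $\pi W(i,a+1)$ to a member of $\mathcal S$ is unique up to a scalar. Comparing triangles gives $\Phi(JN(i,a+1))\cong\pi W(i+1,a)$ in $\mathcal T$. No nonzero summand of $JN(i,a+1)$ becomes zero in $\mathcal T$, since it would be injective in $\mathcal N$ and would split off from $N(i,a+1)$. Lemma 3.3(b) and the dual argument now give
$$JN(i,a+1)\cong N(i+1,a),\qquad N(i,a+1)/\operatorname{soc}\cong N(i,a).$$

Thus $M_a=N(0,a)$ is uniserial of length $a$, and we may fix surjections $M_{a+1}\to M_a$. For $a>\ell$ we have $J^\ell M_a\cong M_{a-\ell}$, so $M_a$ has an endomorphism with image $J^\ell M_a$. For $a=\ell+1$ this endomorphism is unique up to a scalar; fix one and call it $\theta$.

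Endomorphisms of $M_{a+1}$ descend to $M_a$. The lifts of $\theta$ to the modules $M_a$, for $a>\ell$, therefore form an inverse system of non-empty finite-dimensional affine spaces. Its limit is non-empty by the Mittag-Leffler condition.

We obtain an endomorphism $t$ of $L=\varprojlim M_a$ with $tM_a=J^\ell M_a$ for all $a$. By a dimension count, $M_{a\ell}$ is free of rank $\ell$ over $k[t]/(t^a)$. So $L$ is free of rank $\ell$ over $k[[t]]$, and it is a lattice. This contradicts the hypothesis.

By Step 3 and (6.1), $\mathcal X_0\cup\mathcal X_1$ can be ordered as an exceptional sequence. Hence $r'\le r$, that is, $|\mathcal S|\le n$.

**Step 4: the case $r'<r$.**

Since $\mathcal E_0$ and $\mathcal E_1$ are admissible, $\mathcal D=\mathcal E_0*\mathcal C*\mathcal E_1$ with $\mathcal C=\mathcal E_0^\perp\cap{}^\perp\mathcal E_1$. Comparing ranks of Grothendieck groups shows that $\mathcal C\ne0$. As $\mathcal C$ is thick, it contains a nonzero $Y\in\mathcal H$.

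We check that $\mathcal D(\mathcal X_j,Y)=0$ for all $j$. For $j=0$ this holds by the choice of $Y$, and for $j\ge1$ it holds for degree reasons. For $j\le-1$, duality reduces it to $\mathcal D(Y,\mathcal X_{j+2}[-1])=0$. This holds by the choice of $Y$ if $j=-1$, and for degree reasons if $j\le-2$. Hence $0\ne\pi Y\in\mathcal S^\perp$.

**Step 5: the case $r'=r$.**

Now $\mathcal D=\mathcal E_0*\mathcal E_1$. Since $\mathcal E_1^\perp=\mathbb S({}^\perp\mathcal E_1)=\mathcal E_2$, we get $\mathcal D=\mathcal E_j*\mathcal E_{j+1}$ for all $j$. Let $\mathcal F$ be the extension closure of $\mathcal X$. We first show that $\mathcal F[-1]\subseteq\mathcal F$.

Let $P$ be a projective object of $\mathcal W_j$. Choose a triangle
$$U\to P[-1]\to Y\to U[1],\qquad U\in\mathcal E_{j-2},\quad Y\in\mathcal E_{j-1}.$$
For $W\in\mathcal W_j$, duality and (6.1) give
$$D\mathcal D(\nu^{-1}W[q],U)\cong\mathcal D(U,W[q-1])\cong\mathcal D(P,W[q]).$$
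This vanishes for $q\ne0$. So $U$ has no nonzero summand in $\mathcal W_{j-2}[q]$ for $q\neq0$, and $U\in\mathcal W_{j-2}$.

Next let $W[q]$ be a nonzero summand of $Y$, with $W\in\mathcal W_{j-1}$. By (6.1),
$$\mathcal D(P[-1],W[q])\cong\mathcal D(Y,W[q])\ne0,\qquad \mathcal D(W[q],U[1])\cong\mathcal D(W[q],Y)\ne0 .$$
By (6.2), the first forces $q\ge0$ and the second forces $q\le0$. Thus $Y\in\mathcal W_{j-1}$, and $P[-1]\in\mathcal F$.

By Step 3, each $X\in\mathcal W_j$ has a projective resolution $0\to P_1\to P_0\to X\to0$ in $\mathcal W_j$. Hence $X[-1]\in P_0[-1]*P_1\subseteq\mathcal F$. This proves $\mathcal F[-1]\subseteq\mathcal F$.

Finally, let $Y\in\mathcal H$, and take a triangle $Y_0\to Y\to Y_1\to Y_0[1]$ with $Y_j\in\mathcal E_j$. By (6.1), each indecomposable summand of $Y_0$ has a nonzero map to $Y$, so it lies in $\mathcal W_0$ or $\mathcal W_0[-1]$. Likewise, each indecomposable summand of $Y_1$ receives a nonzero map from $Y$, so it lies in $\mathcal W_1$ or $\mathcal W_1[-1]$. Hence $Y\in\mathcal F$.

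Therefore $\mathcal F$ contains $\mathcal H[-p]$ for all $p\ge0$. Every $\nu$-orbit of indecomposables meets one of these subcategories, and $\nu\mathcal F=\mathcal F$. So $\mathcal F=\mathcal D$. Applying $\pi$ gives $\mathcal F(\mathcal S)=\mathcal T$. ∎

## 7. Proofs of Theorem A and the corollaries

**Proof of Theorem A.** For representation-finite $A$, the first assertion follows from [GLYZ, Theorems 1.1 and 1.2]. For representation-infinite special biserial $A$, condition (4) implies (4′) by Theorem B, and Proposition 5.4 applies. For $A$ of quasitilted type, either condition excludes lattices by Proposition 4.1, and Proposition 6.1 applies.

An sms is finite and $\nu$-stable by Lemma 2.2, and it trivially satisfies (4) and (4′). So the second assertion follows from the first. ∎

**Proof of Corollary C.** A finite weakly simple-minded system is $\nu$-stable by Lemma 2.2, and it has $\mathcal Z(\mathcal S)=0$. In the tame case, apply Theorem B. In the quasitilted case, there is no lattice by Proposition 4.1, and Proposition 6.1 applies. ∎

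**Proof of Corollary D.** Here $A$ is tame, and $\mathcal H$ is the category of representations of a Euclidean quiver. An indecomposable $\pi X$ is $\tau$-periodic exactly when $X$ is a shift of a regular module [Sk].

Suppose that $\mathcal S$ is an sms consisting of $\tau$-periodic modules. Choose a regular indecomposable $Y\in\mathcal H$ in a tube that does not meet the finite set $\mathcal X_0\cup\mathcal X_1[-1]$. Distinct tubes are orthogonal in all degrees, and $\nu=\tau[2]$ preserves each tube up to shift. So $0\ne\pi Y\in\mathcal S^\perp$, a contradiction. With Theorem A, this proves necessity.

Conversely, assume (1)–(3), and let $Y\in\mathcal X$ be normalized and not a shift of a regular module. Suppose that (4) fails. By [CB1], $\mathcal Z(\mathcal S)$ contains a $\tau$-invariant indecomposable $\pi X$. By (3), we may take $X$ normalized.

We have $\tau X\cong hX$ for some $h\in G$. Since $X$ is $\tau$-periodic and $G$ is torsion-free and acts freely, $h=1$. So the class of $X$ is a nonzero multiple of the null root. As $Y$ has nonzero defect, the Euler form satisfies
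$$\chi(X,Y)=-\chi(Y,X)\ne0 .$$
If $X$ and $Y$ have the same degree, one of these numbers is positive. This gives a nonzero map between them, contrary to $\pi X\in\mathcal Z(\mathcal S)$. If their degrees differ, the computation proving (6.1) shows that one of the two numbers is zero, again a contradiction. So (4) holds, and Theorem A applies. ∎

**Proof of Corollary E.** The hypothesis makes (4) automatic, so the first assertion follows from Theorem A. If $A$ is symmetric and has an infinite orthogonal system, then any $n$ of its members satisfy (1)–(3) without forming an sms.

The algebra $A=k\langle x,y\rangle/(x^2,y^2,xy+yx)$ is special biserial and has finitely many string modules of each dimension. Its band modules form homogeneous tubes with mouths $A/Au$, where $u=x-\lambda y$ and $\lambda\in k^\times$. Since $u^2=0$ and $\dim Au=2$, we have $\Omega(A/Au)=Au\cong A/Au$. By Lemma 5.1, applied to one-element systems, no band module is a stable brick. So there are only finitely many stable bricks of each dimension. ∎
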